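\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4-1}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\begin{document}

\title{Tuning the hopping in superglasses: an exact threshold for ferromagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far quantum fluctuations can push the ferromagnetic boundary of the cubic-lattice XXZ model with hopping $t$ and random Ising couplings $\pm V$. Simulations at $V/t=4$ found that the critical concentration $p_c$ of ferromagnetic bonds lies slightly above the classical value $0.77$. We prove that $p_c=1$ if and only if $V\le 2t$. In that range any density of frustration removes ferromagnetic, antiferromagnetic and glassy order at every temperature, so a superglass or a supersolid requires $V>2t$. For weak hopping on the Bethe lattice we prove that both multicritical points move to larger $p$, by $0.110\,(t/V)^2$ to leading order at coordination number six.
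\end{abstract}

\maketitle

\paragraph*{Introduction--}
Ising ferromagnets tolerate a good deal of frustration. In the $\pm J$ Edwards-Anderson (EA) model~\cite{EA}, each bond is ferromagnetic (FM) with probability $p$ and antiferromagnetic (AFM) otherwise. On the cubic lattice, FM order gives way to a spin glass (SG) only at $p_c^{\rm cl}\approx0.77$~\cite{CPV}, and AFM order does so at the mirror image $1-p_c^{\rm cl}$. Gauge symmetry strongly constrains these boundaries~\cite{Nishimori}, also in a transverse field~\cite{MON}. Exchange terms destroy that symmetry.

With exchange terms the model describes hard-core bosons, and it can host a superglass (SuG), a phase that is both frozen and superfluid. The evidence comes from quantum Monte Carlo (QMC) at $p=1/2$~\cite{Tam}, mean-field theory~\cite{Tam,YM}, and a related model on random graphs~\cite{CTZ}. Larson and Kao~\cite{LK} varied $p$ at $V/t=4$. They found $p_c\gtrsim0.78$ at low temperature on lattices of up to $6^3$ sites, and an AFM supersolid (SS) extending to $p\approx0.25$. An FM-AFM asymmetry had appeared earlier in an approximate renormalization-group study of the Heisenberg spin glass~\cite{KB}. To our knowledge, neither shift has been established in the thermodynamic limit, and the dependence on $t$ is unknown.

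In this {\it Letter} we prove that hopping moves the FM boundary of the cubic-lattice model all the way to $p_c=1$, and we find exactly how much hopping this takes. The proof excludes every kind of diagonal order at once. It does not use reflection positivity~\cite{DLS,KLS}, which the random couplings spoil. We also compute the initial displacement of both the FM and the AFM multicritical points on the Bethe lattice.

\paragraph*{Model--}
On a periodic cubic lattice with $N=L^3$ sites, let
\begin{equation}
\cH=-\frac V4\sum_{\langle ij\rangle}\epsilon_{ij}\sigma_i\sigma_j
-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i),
\label{eq:H}
\end{equation}
where $\sigma_i=2n_i-1=2S_i^z$, $V\ge0$ and $t>0$. The signs $\epsilon_{ij}$ are independent and equal $+1$ with probability $p$. This is the Hamiltonian of Ref.~\cite{LK}, an XXZ model with $J_z=\pm V$ and $J_{xy}=2t$. A plaquette is frustrated if the product of its signs is $-1$.

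To treat all diagonal orders together, take any pattern $g_i\in[-1,1]$ and put $M_g=\sum_ig_i\sigma_i$. Let $F(\cH)$ be the free energy at temperature $T=1/\beta$, or the ground-state energy if $T=0$. With $\av{\cdots}$ the disorder average, define
\begin{align}
D(h)&=\limsup_{L\to\infty}\frac1N\av{\max_g\{F(\cH)-F(\cH-hM_g)\}},\nonumber\\
\cM&=\lim_{h\downarrow0}\frac{D(h)}h=\inf_{h>0}\frac{D(h)}h .
\label{eq:M}
\end{align}
The last equality holds because $D$ is convex and $D(0)=0$. Fixing $g_i=1$ gives the spontaneous magnetization $m^*\le\cM$, and fixing $g_i=(-1)^i$ gives the staggered magnetization $m_s^*\le\cM$. We define $p_c$ as the infimum of the $p\in(0,1)$ for which $m^*>0$ at some $T\ge0$, and set $p_c=1$ if there are none.

The pattern may depend on the sample, so $\cM$ also detects glassy order. For any state $\rho$, with ${\mathcal F}(\rho)={\rm Tr}\,\rho\cH-TS(\rho)$, and any observable $A$, the variational principle gives
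\begin{equation}
h\,{\rm Tr}\,\rho A\le F(\cH)-F(\cH-hA)+\{{\mathcal F}(\rho)-F(\cH)\}.
\label{eq:var}
\end{equation}
The excess in braces is $o(N)$ for states selected by boundary conditions or vanishing pinning fields. Choosing $g_i=\langle\sigma_i\rangle$ shows that, for all such states, $q_{\rm EA}=N^{-1}\sum_i\av{\langle S_i^z\rangle^2}$ is at most $\cM/4$ as $L\to\infty$. The second moments measured in QMC are bounded by $\cM$ as well (Supplementary Material, Sec.~D).

\paragraph*{Method--}
For $V\le2t$ we use the random loop representation of T\'oth, Aizenman and Nachtergaele, and Ueltschi~\cite{Toth,AN,Ueltschi}. We couple a field to $A_g=M_g+\kappa\sum_i\sigma_i^x$, with a small fixed $\kappa>0$. Up to a constant,
\begin{align}
-\cH+hA_g={}&\sum_b(r_b^+P_b+r_b^-Q_b)\nonumber\\
&+\kappa h\sum_i(1+\sigma_i^x)+hM_g ,
\label{eq:loop}
\end{align}
where $r_b^\pm=t/2\pm\epsilon_bV/4\ge0$. The operator $P_b$ swaps the spins of bond $b$. The matrix elements of $Q_b$ are one between antiparallel states of the bond and zero otherwise.

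Expanding the trace places three kinds of Poisson events in space and imaginary time: crosses ($P_b$) at rate $r_b^+$, bars ($Q_b$) at rate $r_b^-$, and cuts ($1+\sigma_i^x$) at rate $\kappa h$. Crosses and bars are called {\it links}, and $\omega$ denotes the set of links. They join the time lines of the sites into curves. A curve jumps across each link it meets, keeping its time direction at a cross and reversing it at a bar. Length along a curve is measured in imaginary time.

The cuts divide the curves into {\it pieces}. A spin configuration is a choice of orientation for each piece, with $\sigma=+1$ where the piece runs upward. A piece $c$ has weight $e^{hw_c}$, where $w_c=\int_cg\sigma$. Its two orientations together contribute $2\cosh hw_c$.

In infinite volume a curve is either a closed {\it loop} or an infinite {\it strand}. Travel along a strand, and let $d=\pm1$ be the current time direction. We call the strand {\it regular} if each stretch of finite length has finitely many links, and the average of $g\,d$ converges to the same value over the past and over the future. This value is the {\it drift}. It changes sign when the direction of travel is reversed. An {\it insertion} adds, at a new time, a cross on an FM bond or a bar on an AFM bond.

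Sending $L\to\infty$ and $h\to0$ gives the following statement, proved in Sec.~A. The time axis is a circle of length $\beta$, or the real line if $T=0$.

{\bf Proposition.} {\it Suppose $V\le2t$ and $\cM>0$. Then there is a law $\PP$ for $(\epsilon,g,\omega,\sigma)$ on the infinite lattice, invariant under space and time translations, with the original bond distribution, no cuts and distinct link times, such that:

(i) $\EE[g_0\sigma_0]>0$, where $0$ is the space-time origin.

(ii) Given $(\epsilon,g,\omega)$, the spin $\sigma_0$ has mean zero if the origin lies on a loop.

(iii) Moving the origin a fixed length along its oriented curve preserves $\PP$.

(iv) Almost surely all strands are regular, and this remains true after any finite number of insertions.

(v) $\EE[g_0\sigma_0;\text{there is at most one strand}]\le0$.}

\paragraph*{Results--}
Our main result locates the end of the FM phase.

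{\bf Theorem 1.} {\it On the cubic lattice, $p_c=1$ if and only if $V\le2t$. More precisely:

(a) If $V\le2t$ and $0<p<1$, then $\cM=0$ for all $T\ge0$.

(b) As $V\downarrow2t$, $\cM\to0$, uniformly for $T$ bounded and $p$ in a compact subset of $(0,1)$.

(c) If $V>2t$ and $\delta>0$, then $m^*\ge1-\delta$ whenever $\beta<\infty$ is large enough and}
\begin{equation}
1-p\le\frac{\beta(V-2t)}{4(e^{\beta V}-1)}.
\label{eq:pcond}
\end{equation}

The proof of (c) also covers $t=0$, so the inequality $p_c>p_c^{\rm cl}$ for $V\le 2t$ does not rest on any numerical input. Part (b) reaches into the easy-axis regime, where the clean ferromagnet has a fully polarized ground state. For example, one AFM bond in a thousand reduces the magnetization below one percent once $V/t$ is close enough to $2$. The restriction on $p$ in (a) is needed: at $V=2t$ the cases $p=1$ and $p=0$ are the Heisenberg ferromagnet and antiferromagnet, and both have ordered ground states~\cite{KLS}.

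The mechanism is that diagonal order must be carried by drifting strands, and frustration prevents strands from drifting.

{\bf Lemma.} {\it Consider a configuration with a frustrated plaquette and with the property in (iv). If it has at least two strands, then every strand has zero drift.}

{\it Proof.} For a point $(i,\tau)$ on a strand, let $u_i$ be the drift of that strand when it is traveled upward at this point. A {\it contact} is a bond $\langle ij\rangle$ and a time at which $i$ and $j$ lie on different strands.

An insertion at a contact reconnects the four half-strands. A cross joins the lower half at $i$ to the upper half at $j$, so regularity of the new strand forces $u_i=u_j$. A bar joins the two lower halves, one of which is now traveled backward, so it forces $u_i=-u_j$. Hence
\begin{equation}
u_i=\epsilon_{ij}u_j\quad\text{at every contact.}
\label{eq:contact}
\end{equation}
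This insertion changes no value of $u$, because every point keeps at least one of its two half-strands.

We next create a contact on a given strand $\gamma$. Call two curves adjacent if they occupy neighboring sites at some time. Any two curves are joined by a chain of adjacent curves. Indeed, the lattice is connected at each fixed time, and the points just below and just above the end of a link are both adjacent to the curve on a third site. A shortest chain from $\gamma$ to another strand has only loops as intermediate members. An insertion between a strand and an adjacent loop absorbs the loop and leaves the two tails of the strand unchanged. Finitely many insertions therefore bring $\gamma$ into contact with another strand.

Choose a finite connected subgraph $G$ containing this contact and a frustrated plaquette. Work in a time interval around the contact in which no existing link touches $G$. After absorbing the loops that meet $G$ there, all sites of $G$ lie on strands.

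The contact can now be moved from $\langle ij\rangle$ to any adjoining bond $\langle jl\rangle$ of $G$. If $j$ and $l$ are on different strands, there is nothing to do. Otherwise, insert a link on $\langle ij\rangle$ at time $\tau$. The points $(j,\tau^+)$ and $(j,\tau^-)$ then lie on different strands, while $(l,\tau^\pm)$ lie on the same one. So $\langle jl\rangle$ is a contact at $\tau^+$ or at $\tau^-$.

Since $u$ is unchanged by these moves, Eq.~(\ref{eq:contact}) holds on every bond of $G$. Going around the frustrated plaquette gives $u=-u$. Thus $u=0$ throughout $G$, and $\gamma$ has zero drift. $\square$

Local surgery on infinite clusters goes back to Burton and Keane~\cite{BK}. The closest argument we know is the chain swapping of Chandgotia, Sheffield and Wolfram~\cite{CSW}, who use the slopes of infinite paths to prove strict concavity of the entropy of three-dimensional dimers. Here the drift is measured against an arbitrary pattern, and the contradiction comes from transporting a contact around a frustrated plaquette.

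{\it Proof of Theorem 1.} For (a), suppose $\cM>0$ and take $\PP$ from the Proposition. Frustrated plaquettes exist almost surely because $0<p<1$. Split $\EE[g_0\sigma_0]$ into three parts. Configurations with at most one strand contribute at most zero, by (v). Those with at least two strands and the origin on a loop contribute zero, by (ii). The remaining event is unchanged when the origin moves along its curve. By (iii) we may therefore replace $g_0\sigma_0$ by its average along the strand, which vanishes by the Lemma. This contradicts (i).

For (b), note that $D(h)$ is continuous in $(V,T,p)$. The free energy per site is Lipschitz in $V$ and $T$, and samples at $p$ and $p'$ can be coupled so that they differ on a fraction $|p-p'|$ of the bonds on average. By Eq.~(\ref{eq:M}), $\cM$ is an infimum of continuous functions, so it is upper semicontinuous. Part (a) and compactness give (b).

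Part (c) extends Kennedy's theorem for the clean ferromagnet~\cite{Kennedy} to frustrated bonds. It is proved in Sec.~B. $\square$

We turn to the side $p<1/2$. The data of Ref.~\cite{LK} suggest that quantum fluctuations help AFM order. By Theorem~1(a) this trend must eventually reverse, since the AFM region has shrunk to $p=0$ when $t=V/2$. For weak hopping, however, we can prove the trend on the Bethe lattice.

Let the coordination number be $k+1$, and let $C_n=\langle\sigma_0\sigma_n\rangle$ be the correlation at distance $n$ in the thermodynamic limit with free boundaries. In the regime considered below,
\begin{equation}
\av{C_n}=\lambda_1^n\,e^{O(1)},\qquad \av{C_n^2}=\lambda_2^n\,e^{O(1)}.
\label{eq:rates}
\end{equation}
The FM, AFM and SG correlation sums thus diverge at $k\lambda_1=1$, $k\lambda_1=-1$ and $k\lambda_2=1$, respectively. As in the classical theory~\cite{CCCST}, the multicritical points $p_+^*$ (FM) and $p_-^*$ (AFM) are where a magnetic instability meets the glassy one.

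{\bf Theorem 2.} {\it Let $k\ge3$ and $\tanh K_0=k^{-1/2}$. For small $t/V$, Eq.~(\ref{eq:rates}) holds near the two classical multicritical points, and these points move to}
\begin{equation}
p^*_\pm=\frac12\pm\frac1{2\sqrt k}+a_k\frac{t^2}{V^2}+O\!\left(\frac{t^4}{V^4}\right),
\label{eq:shift}
\end{equation}
{\it where}
\begin{align}
a_k={}&\frac{2K_0^2(k-1)}{\sqrt k}\int_0^1\left(\frac{\cosh K_0v}{\cosh K_0}\right)^{2k}\nonumber\\
&\times\left(k\tanh^2K_0v-\frac1k\right)dv>0 .
\label{eq:ak}
\end{align}

The proof is in Sec.~C. At the coordination number of the cubic lattice, $k=5$, the integral is elementary and gives $a_5\approx0.110$. Both points move in the direction seen in Ref.~\cite{LK}, by equal amounts at leading order. This happens at small $\beta t$, so the asymmetry does not require superfluidity. Equation~(\ref{eq:step}) below makes quantitative the picture proposed in Ref.~\cite{LK}, in which hopping strengthens AFM bonds relative to FM bonds. A transverse field would give no shift at all: on a tree, gauge symmetry then makes $|C_n|$ independent of the signs, so that $\lambda_1=(2p-1)\sqrt{\lambda_2}$.

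\paragraph*{Summary--}
We have proved that quantum fluctuations move the FM boundary of the cubic-lattice model to $p_c=1$ precisely when $V\le2t$. No diagonal order survives there for $0<p<1$, which confines the SuG and SS phases to $V>2t$. On the Bethe lattice, weak hopping moves both multicritical points to larger $p$.

Several questions remain. Our theorems do not locate $p_c$ on the cubic lattice at $V/t=4$, and they do not establish superfluid or glassy order there. Just above $V=2t$ we have shown that the diagonal order is small, but not that it vanishes. Whether an insulating glass always separates the FM and SuG phases~\cite{LK} is also still open.

\section*{Supplementary Material}

\subsection*{A. Proof of the Proposition}

{\it Choice of states.} Put $\kappa=\cM/4$. Define $D_\kappa$ and $\cM_\kappa$ by Eq.~(\ref{eq:M}) with $A_g$ in place of $M_g$, so that $\cM_\kappa\ge\cM-\kappa$. Take $h_n\downarrow0$. For each sample choose a maximizing $g$, and let $\rho_n$ be the Gibbs state of $\cH-h_nA_g$. If $T=0$, use the temperature $h_n^2$ instead, which changes free energies by only $o(h_n)N$.

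Concavity of $F$ gives $h_n\langle A_g\rangle\ge F(\cH)-F(\cH-h_nA_g)$. We can therefore choose $L_n\to\infty$ so that
\begin{equation}
\liminf_nN^{-1}\av{\langle A_g\rangle}\ge\cM_\kappa .
\label{eq:sat}
\end{equation}
The excess ${\mathcal F}(\rho_n)-F(\cH)$ is at most $2h_n\|A_g\|\le4h_nN$. Let $\PP_n$ be the disorder-averaged loop measure of $\rho_n$, viewed from a uniformly random space-time origin. We write $h$ for $h_n$.

{\it The limit, and (i).} The densities of links and cuts are expectations of the operators in Eq.~(\ref{eq:loop}). Since $\|P_b\|=1$ and $\|Q_b\|=2$, H\"older's inequality for traces bounds the $j$-point densities of links by $(2t)^j$. The density of cuts is at most $2\kappa h$. Hence a subsequence of $\PP_n$ converges, in the sense of local convergence of configurations, to an invariant law $\PP$ with no cuts and with distinct link times. Equation~(\ref{eq:sat}) gives $\EE[g_0\sigma_0]\ge\cM_\kappa-\kappa\ge\cM/2$.

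{\it Proof of (ii).} Condition on everything except the orientations. If the origin is on a closed curve of length less than $\ell$, the mean of $\sigma_0$ under $\PP_n$ is at most $\tanh h\ell$ in modulus. Let $n\to\infty$ and then $\ell\to\infty$.

{\it Proof of (iii).} Give the origin an independent, fair direction $d$ and move it along its curve, ignoring cuts. This motion preserves the uniform measure on directed points, so it preserves the joint law with $\PP_n$. The mean number of links crossed in length $s$ is then at most $12ts$. In the limit this number is therefore finite almost surely. The motion is thus an almost surely continuous map, and the invariance passes to $\PP$. With no cuts, $\sigma d$ is constant along the motion. Conditioning on $\sigma d=1$ gives (iii).

By Birkhoff's theorem the past and future averages of $g\sigma$ along the curve exist and agree. By translation invariance this holds for the curves through all sites at all rational times. So all strands are regular almost surely.

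{\it Pieces have length $O(1/h)$.} Adding a cut to an uncut closed curve leaves its weight unchanged. Adding one to an open piece multiplies the weight by a factor of the form $2\cosh a\cosh b/\cosh(a+b)\ge1$. Consequently, given the links and for any $x>0$,
\begin{equation}
\PP_n\!\left(\text{no cut in a given arc of length }\frac{x}{\kappa h}\right)\le e^{-x}.
\label{eq:cut}
\end{equation}

{\it Proof of (iv).} An insertion lowers the number of pieces by at most one. If the pieces through its two ends have lengths $\ell_1$ and $\ell_2$, it multiplies $\prod_c2\cosh hw_c$ by at least $\frac12e^{-h(\ell_1+\ell_2)}$. By Eq.~(\ref{eq:cut}) this is at least $\frac12e^{-4x/\kappa}$, except with probability $4e^{-x}$. The Poisson rate of the inserted link is $t/2+V/4\ge t/2$.

Fix a bond $b$ and a bounded time interval $I$, and let $\nu$ be the number of links in $b\times I$. For any function $0\le f\le1$ of $(\epsilon,g,\omega)$, the Mecke formula for Poisson processes now gives
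\begin{equation}
\EE_n\!\int_I\! f(\omega\cup\{(b,\tau)\})\,d\tau
\le4|I|e^{-x}+\frac4te^{4x/\kappa}\,\EE_n[\nu f].
\end{equation}
The constants do not depend on $n$, and $\nu$ has a bounded second moment. The inequality therefore passes to $\PP$ for continuous local $f$, and then to measurable $f$ by approximation.

Take for $f$ the indicator of a $\PP$-null set and let $x\to\infty$. We find that an insertion at almost any time avoids that set almost surely. Iterating, regularity survives any finite number of insertions at almost all times. Regularity depends on the inserted times only through their order among the nearby links, so this proves (iv).

{\it Large blocks do not oppose the pattern.} For a cube $B$ of side $R$, let $m_B=R^{-3}\sum_{i\in B}g_i\sigma_i$ at time zero, and let $m_B^-=\max(-m_B,0)$. We claim that
\begin{equation}
\EE[(m_B^-)^3]\to0\quad\text{as }R\to\infty .
\label{eq:block}
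\end{equation}
Tile the torus by such cubes, leaving out $o(N)$ sites. Apply to $\rho_n$, in each cube, the channel with Kraus operators
\begin{equation}
\cos\vartheta_B,\qquad\Big(\prod_{i\in B}\sigma_i^x\Big)\sin\vartheta_B,
\qquad\vartheta_B=\frac\pi2m_B^- .
\end{equation}
It maps the observable $m_B$ to $m_B+2m_B^-\sin^2\vartheta_B\ge m_B+2(m_B^-)^3$.

The operators $\sigma_i^x$ and the bond terms inside $B$ commute with $\prod_{i\in B}\sigma_i^x$. The channel only multiplies their matrix elements by $\cos(\vartheta_B-\vartheta_B')=1-O(R^{-6})$, where the two angles belong to the two spin configurations. Bonds leaving a cube change the energy by $O(N/R)$ in total. The channel is an isometry followed by the discarding of one qubit per cube. By subadditivity, it lowers the entropy by at most $NR^{-3}\ln2$.

Use the new state in Eq.~(\ref{eq:var}) with $A=A_g$ and a fixed field $h'$. Average over the disorder and the translates of the tiling, and let $n\to\infty$. With Eq.~(\ref{eq:sat}) we obtain
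\begin{equation}
\cM_\kappa+2\EE[(m_B^-)^3]\le\frac{D_\kappa(h')+O(1/R)}{h'}+O(R^{-6}).
\end{equation}
Letting $R\to\infty$ and then $h'\downarrow0$ proves Eq.~(\ref{eq:block}).

{\it Proof of (v).} Let $E_{B,\ell}$ be the event that the points of $B\times\{0\}$ not on closed curves of length less than $\ell$ all lie on one arc of length less than $\ell$. It depends only on the links. On this event, apply Eq.~(\ref{eq:cut}) beyond both ends of the arc. Except with probability $2e^{-x}$, the pieces meeting $B\times\{0\}$ then have total length at most $(R^3+1)\ell+2x/(\kappa h)$.

Reversing all these pieces is a bijection of the orientations that changes the sign of $m_B$. Hence, for $\delta>0$,
\begin{align}
\PP_n(m_B\le-\delta)\ge{}&e^{-2h(R^3+1)\ell-4x/\kappa}\nonumber\\
&\times\{\PP_n(m_B>\delta,E_{B,\ell})-2e^{-x}\}.
\end{align}
The event on the left is closed and the event on the right is open, so the inequality holds for $\PP$ with $h=0$.

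Let $U$ be the event that there is at most one strand. On $U$, the event $E_{B,\ell}$ holds for all large $\ell$. Therefore
\begin{equation}
\PP(m_B>\delta,U)\le2e^{-x}+e^{4x/\kappa}\,\PP(m_B\le-\delta).
\end{equation}
Let $R\to\infty$, using Eq.~(\ref{eq:block}), and then $x\to\infty$. This shows that the left side tends to zero with $1/R$. Since $U$ is translation invariant,
$\EE[g_0\sigma_0;U]=\EE[m_B;U]\le\delta+\PP(m_B>\delta,U)$.
As $\delta$ is arbitrary, (v) follows. $\square$

\subsection*{B. Proof of Theorem 1(c)}

We use a worldline Peierls argument in the spirit of Ref.~\cite{Kennedy}. Freeze the spins outside a box to $+1$ and forbid hopping across its boundary. This changes the free energy by $O(L^2)$. By concavity in the field, it suffices to show that $\av{\langle\sigma_i\rangle}\ge1-\delta$ at every site. Call the chosen site $0$.

Relative to the all-plus state, a periodic trajectory with $n$ hops has weight $W=t^n\prod_be^{-\epsilon_bVd_b/2}$, where $d_b\le\beta$ is the time that bond $b$ spends antiparallel. Represent bonds by dual plaquettes. A {\it contour} is an edge-connected component of the plaquettes with $d_b>0$, together with its history.

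At each time the antiparallel plaquettes of a contour form a closed surface. The eleven plaquettes involved in a hop belong to one contour. Each contour therefore defines a trajectory of its own, equal to $+1$ outside the box. The full trajectory is the product of these, and $W$ factorizes. Erasing one contour leaves a valid trajectory. So the probability of $\sigma_0=-1$ is at most the total weight of the single-contour trajectories in which $\sigma_0$ is negative at some time. Let $\Sigma$ be the disorder average of this total.

Convexity and Eq.~(\ref{eq:pcond}) give, for $0\le d\le\beta$,
\begin{align}
\av{e^{-\epsilon Vd/2}}&=e^{-Vd/2}\{1+(1-p)(e^{Vd}-1)\}\nonumber\\
&\le e^{-(V+2t)d/4}.
\end{align}
Since $V>2t$, we can write $(V+2t)/4=te^\alpha+\zeta$ with $\alpha,\zeta>0$. With ${\mathcal A}=\sum_bd_b$,
\begin{equation}
\av W\le\big\{(te^\alpha)^ne^{-te^\alpha{\mathcal A}}\big\}\,e^{-\alpha n-\zeta{\mathcal A}} .
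\end{equation}
The factor in braces is the path density of an exclusion process with rate $te^\alpha$. For a given initial configuration it integrates to at most one.

For at least half of all times, the number of antiparallel bonds is at most $2{\mathcal A}/\beta$. The sum is invariant under time rotation. At the cost of a factor two, we may thus assume that the number $j$ of antiparallel bonds at time zero obeys this bound. Conservation of the number of down spins gives $j\ge6$.

These $j$ plaquettes lie in a connected set of at most $j+10n$ plaquettes that surrounds site $0$. A tour of a spanning tree orders them so that their successive displacements, starting from site $0$, have total length at most $c(j+n)$ in half-lattice units. Here $c$ is an absolute constant. The number of possible initial configurations is therefore at most
\begin{equation}
e^{\alpha(j+n)/2}\Big(\sum_{z\in{\mathbb Z}^3}e^{-\alpha|z|/2c}\Big)^j\equiv e^{\alpha n/2}C_\alpha^j .
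\end{equation}
It follows that
\begin{equation}
\Sigma\le2\sum_{n\ge0}e^{-\alpha n/2}\sum_{j\ge6}\big(C_\alpha e^{-\zeta\beta/2}\big)^j .
\end{equation}
This tends to zero as $\beta\to\infty$, uniformly in the box, and $\av{\langle\sigma_0\rangle}\ge1-2\Sigma$. $\square$

\subsection*{C. Proof of Theorem 2}

Put $K=\beta V/4$, $\theta=\tanh K$, $y=\beta t$ and $\mu=2p-1$. We work near $(K,\mu,y)=(K_0,\pm k^{-1/2},0)$.

We use the cluster expansion in the following form~\cite{KP}. Consider a gas of nonoverlapping connected sets $Y$ on a graph of bounded degree, with complex activities bounded by $\delta^{|Y|}$. For small $\delta$, the logarithm of its partition function is a sum over connected sets $X$. The term for $X$ depends analytically on the activities inside $X$ alone, and it is bounded by $(C\delta)^{|X|}$.

{\it Existence of the rates.} At $y=0$ the variables $\eta_{ij}=\epsilon_{ij}\sigma_i\sigma_j$ on a tree are independent, with law $\pi(\eta)=e^{K\eta}/(2\cosh K)$. Expand the trace in hops, and attach to each hopping bond its $2k$ adjoining bonds. The weight factorizes over the overlapping groups $Y$ so formed. Each factor depends only on the $\epsilon$'s and the time-zero $\eta$'s in $Y$. Summed over histories, it is at most $(C|y|)^{|Y|/(2k+1)}$. Averaging over $\eta$ gives a gas of the above type, with partition function $Z$.

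Now $\sigma_0\sigma_n=\prod\epsilon_b\eta_b$, the product running along the path from $0$ to $n$. Hence $C_n=\theta^n(\prod\epsilon_b)\tilde Z/Z$. In $\tilde Z$ the path bonds carry the normalized signed law $\eta\pi(\eta)/\theta$, whose total variation $1/\theta$ is bounded. Both expansions converge, and
\begin{equation}
C_n=\theta^n\Big(\prod\epsilon_b\Big)\exp\sum_X\Phi_X(\epsilon).
\end{equation}
Only sets $X$ meeting the path appear, and $|\Phi_X|\le\delta^{|X|}$ with $\delta\to0$ as $y\to0$.

To average $C_n^2$, expand $\prod_X\{1+(e^{2\Phi_X}-1)\}$ and group overlapping sets. Independence of the signs gives another convergent gas. The same applies to $C_n$, with the prefactor $(\mu\theta)^n$ and with the law of each sign on the path reweighted by $\epsilon/\mu$. In both cases the terms decay exponentially with their size and are the same all along the path, apart from end effects. This proves Eq.~(\ref{eq:rates}), with $\lambda_1$ and $\lambda_2$ analytic in $(K,\mu,y)$. They are even in $y$, because each bond of a tree carries an even number of hops.

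{\it Second order.} Two hops on a bond $b$, a time $\beta u$ apart, contribute
\begin{equation}
y^2\,\frac{1-\epsilon_b\eta_b}2\int_0^1(1-u)\prod_{b'}e^{-2uK\eta_{b'}}\,du ,
\end{equation}
where $b'$ runs over the $2k$ adjoining bonds. Put $v=1-2u$. The mean of one exponential is $c=\cosh Kv/\cosh K$ under $\pi$, and $\tilde c=\sinh Kv/\sinh K$ under the signed law. The mean of $\eta_b$ is $\theta$ and $1/\theta$, respectively. Define
\begin{equation}
I_0=\frac12\int_0^1c^{2k}dv,\qquad I_1=\frac12\int_0^1\tilde c^{\,2}c^{2k-2}dv .
\end{equation}
Away from the ends, every bond touching the path adjoins exactly two path bonds. A bond on the path thus contributes to $\ln(\tilde Z/Z)$ the amount
\begin{equation}
y^2\Big(\frac{I_1-I_0}2-\epsilon_b\Gamma\Big),\qquad
\Gamma=\frac12\Big(\frac{I_1}\theta-\theta I_0\Big).
\label{eq:step}
\end{equation}
Each of the $k-1$ side bonds at a path site contributes $y^2(1-\epsilon_b\theta)(I_1-I_0)/2$.

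A sign on the path has mean $1/\mu$ in the expansion of $\av{C_n}$ and mean $\mu$ in that of $\av{C_n^2}$. A side sign has mean $\mu$ in both. With $\xi=(I_1-I_0)\{1+(k-1)(1-\mu\theta)\}/2$, we get
\begin{align}
\lambda_1&=\mu\theta\,\{1+y^2(\xi-\Gamma/\mu)+O(y^4)\},\nonumber\\
\sqrt{\lambda_2}&=\theta\,\{1+y^2(\xi-\Gamma\mu)+O(y^4)\}.
\end{align}

The equations $k\lambda_1=\pm1$ and $k\lambda_2=1$ have a nonsingular Jacobian in $(K,\mu)$ at $y=0$. They therefore have a unique nearby solution, analytic in $(t/V)^2$. At this solution $\lambda_1/\sqrt{\lambda_2}=\pm k^{-1/2}$, so
\begin{equation}
\mu=\pm k^{-1/2}+y^2\Gamma(1-1/k)+O(y^4).
\end{equation}
Substituting $y=4Kt/V$, $\theta^2=1/k$ and $\tilde c=c\tanh(Kv)/\theta$ in the correction term gives Eqs.~(\ref{eq:shift}) and~(\ref{eq:ak}).

Finally, concavity of $\tanh$ gives $k\tanh^2K_0v\ge v^2$. The weight $c^{2k}$ increases with $v$, so the weighted mean of $v^2$ exceeds $1/3\ge1/k$. Hence $a_k>0$. $\square$

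\subsection*{D. Second moments}

Let $T>0$, and let $\bar M$ be the imaginary-time average of $M_g$ in the zero-field worldline measure of one sample. By spin-flip symmetry, both $e^{\beta h\bar M}$ and $e^{-\beta h\bar M}$ have mean $e^{\beta\{F(\cH)-F(\cH-hM_g)\}}$. Jensen's inequality then gives
\begin{equation}
h\langle|\bar M|\rangle\le F(\cH)-F(\cH-hM_g)+T\ln2 .
\end{equation}
The spectral representation and the bound $\frac x2\coth\frac x2\le1+\frac{x^2}{12}$ give
\begin{align}
\langle M_g^2\rangle&\le\langle\bar M^2\rangle+\frac\beta{12}\langle[M_g,[\cH,M_g]]\rangle\nonumber\\
&\le N\langle|\bar M|\rangle+4\beta tN .
\end{align}
Thus $\limsup_LN^{-2}\av{\max_g\langle M_g^2\rangle}\le\cM$. This bounds the mean squares of the uniform and staggered magnetizations. Taking for $g$ the spins of a second replica bounds the mean square overlap.

\begin{thebibliography}{99}
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
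\bibitem{CPV} G. Ceccarelli, A. Pelissetto, and E. Vicari, Phys. Rev. B {\bf 84}, 134202 (2011).
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. {\bf 66}, 1169 (1981).
\bibitem{MON} S. Morita, Y. Ozeki, and H. Nishimori, J. Phys. Soc. Jpn. {\bf 75}, 014001 (2006).
\bibitem{Tam} K.-M. Tam, S. Geraedts, S. Inglis, M. J. P. Gingras, and R. G. Melko, Phys. Rev. Lett. {\bf 104}, 215301 (2010).
\bibitem{YM} X. Yu and M. M\"uller, Phys. Rev. B {\bf 85}, 104205 (2012).
\bibitem{CTZ} G. Carleo, M. Tarzia, and F. Zamponi, Phys. Rev. Lett. {\bf 103}, 215302 (2009).
\bibitem{LK} D. Larson and Y.-J. Kao, {\it Tuning the disorder in superglasses}, arXiv:1202.3908.
\bibitem{KB} C. N. Kaplan and A. N. Berker, Phys. Rev. Lett. {\bf 100}, 027204 (2008).
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{KLS} T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. {\bf 53}, 1019 (1988).
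\bibitem{Toth} B. T\'oth, Lett. Math. Phys. {\bf 28}, 75 (1993).
\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994).
\bibitem{Ueltschi} D. Ueltschi, J. Math. Phys. {\bf 54}, 083301 (2013).
\bibitem{BK} R. M. Burton and M. Keane, Commun. Math. Phys. {\bf 121}, 501 (1989).
\bibitem{CSW} N. Chandgotia, S. Sheffield, and C. Wolfram, {\it Large deviations for the 3D dimer model}, arXiv:2304.08468.
\bibitem{Kennedy} T. Kennedy, Commun. Math. Phys. {\bf 100}, 447 (1985).
\bibitem{CCCST} J. M. Carlson, J. T. Chayes, L. Chayes, J. P. Sethna, and D. J. Thouless, J. Stat. Phys. {\bf 61}, 987 (1990).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).
\end{thebibliography}

\end{document}
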